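# Adaptive Seeding with Costs: The Optimal Ratio for Large Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

In adaptive seeding, part of a budget is spent on accessible nodes of a network. Their neighbors then appear independently at random, and the rest of the budget is spent on those that appeared, in order to maximize a monotone submodular function. When nodes have different costs, the best known approximation ratio is about $0.296$, while beating $\alpha=1-e^{-(1-1/e)}\approx0.468$ is NP-hard. We close this gap when every cost is a small fraction of the budget, by giving a polynomial time $(\alpha-\varepsilon)$-approximation. The hardness bound holds in the same regime. For unit costs our guarantee holds for every budget, which shows that the ratio $(1-1/e)^2\approx0.3996$ of Badanidiyuru et al. (SODA 2016) is not optimal and answers one of their main open questions.

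## 1 Introduction

Influence maximization [13] asks for a few members of a network whose adoption of a product will spread widely. Often the influential members cannot be approached directly. Adaptive seeding, introduced by Seeman and Singer [17], addresses this by paying accessible members to bring in their friends, and then paying some of the friends who show up. Both stages draw on one budget.

Two questions about the approximability of this problem have remained open. For unit costs, Badanidiyuru, Papadimitriou, Rubinstein, Seeman and Singer [2] obtained a ratio of $(1-1/e)^2$ and asked whether it is optimal. For nonuniform costs, Rubinstein, Seeman and Singer [15] left a gap between an algorithmic ratio of $q\alpha\approx0.296$ and a hardness bound of $\alpha$. Here and below,
$$q=1-1/e,\qquad \alpha=1-e^{-q}.$$

**Our contributions** are the following.

- We give an $(\alpha-\varepsilon)$-approximation for instances in which each cost is at most a $\delta(\varepsilon)$ fraction of the budget. The budget is never exceeded, and the ratio is optimal for these instances (Theorem 5.7).
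- For unit costs we obtain $\alpha-\varepsilon$ with no assumption on the budget (Corollary 5.8).
- As a warm-up, we obtain $\alpha-\varepsilon$ for the deterministic problem with arbitrary costs, even when the cost of a neighbor depends on the node that brings it in (Theorem 3.4). The previous ratio for this version was $\alpha/2-\varepsilon$ [5].

Our warm-up adapts the coordinate ascent of Feldman and Karbasi [9] for continuous submodular functions without diminishing returns. When small steps along a coordinate say little about large ones, their algorithm weighs gain against cost over all step lengths. We view each first-stage node as such a coordinate, since money spent on it yields nothing until the node's own cost is paid.

In the stochastic problem the step length depends on the realization, and a node may use most of the budget in a few rare realizations. Such steps cannot be rounded without a loss. We show that they can be replaced by short steps, provided that a few valuable neighbors are taken from an independent copy of the realization. This copy can be simulated by real neighbors at a fraction $q$ of its rate. The search along a coordinate also loses a factor $q$, but only on the remaining neighbors. The two losses therefore do not multiply.

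### 1.1 Related Work

Seeman and Singer [17] gave a constant ratio for the triggering model, and Horel and Singer [10] studied scalable algorithms. The closest works are [2] and [15]. The ratio of [2] includes a factor $q$ for passing through a non-adaptive benchmark, and [2] shows that this adaptivity gap is tight. Greedy selection of a node together with a block of its neighbors appears in [2, 5]. The constant $\alpha$ and its hardness are due to [15], and we claim no novelty for the warm-up when a neighbor's cost does not depend on its parent.

We use several standard tools:

- density greedy and partial enumeration [20, 18];
- continuous greedy [4] with a distorted objective [8];
- comparison of an adaptive policy with independent random choices [1];
- prices derived from a quadratic penalty [14];
- concentration of fractionally subadditive functions [19];
- the correlation argument behind contention resolution [6].

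The main new ingredients are the benchmark of Section 4 and the rounding of Section 5.

## 2 Preliminaries and Problem Formulation

An instance has a set $X$ of *nodes* and a set $Y$ of *elements*, and we let $n=|X|+|Y|$. Node $i$ has a cost $c_i>0$ and is a *parent* of the elements of a set $N(i)\subseteq Y$. Element $j$ has a cost $w_j>0$ and belongs to the random set $R$ independently with probability $p_j>0$. We have a value oracle for a monotone submodular function $f:2^Y\to\mathbb R_+$ with $f(\emptyset)=0$, and we write $f(A\mid T)=f(A\cup T)-f(T)$.

A *policy* chooses $S\subseteq X$, observes $R\cap N(S)$, and chooses $T\subseteq R\cap N(S)$ with $c(S)+w(T)\le B$. The largest possible value of $\mathbb E f(T)$ is denoted $\mathsf{opt}$. An instance is *$\delta$-small* if all costs are at most $\delta B$.

We delete every element that is not affordable together with one of its parents. Positive costs are no restriction for integer data: multiply the costs and the budget by a large integer, raise zero costs to $1$, and add $n$ to the budget.

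Given a set $T$, order it arbitrarily and let the *share* $v_j$ of $j\in T$ be its marginal value with respect to its predecessors. Submodularity gives the following.

**Observation 2.1.** We have $v(T)=f(T)$, and $f(T')\ge v(T')$ for every $T'\subseteq T$. Hence, if a random $T'\subseteq T$ contains each element of $T$ with probability at least $\rho$, then $\mathbb E f(T')\ge\rho f(T)$.

Rare elements may be very valuable, so we evaluate policies by importance sampling in the manner of [12].

**Observation 2.2.** Let $m_0=\max_j p_jf(\{j\})$. Then $m_0\le\mathsf{opt}\le nm_0$. The value of a polynomial time policy can be estimated within $\varepsilon\cdot\mathsf{opt}$, with high probability, in polynomial time.

*Proof.* Buying a parent of $j$ and waiting for $j$ gives value $p_jf(\{j\})$. Any policy gets at most $F(R)=\sum_{j\in R}f(\{j\})$, and $\mathbb EF\le nm_0$.

For the estimate, pick $j$ with probability $p_jf(\{j\})/\mathbb EF$ and draw $R$ conditioned on $j\in R$. This reweights the law of $R$ by $F(R)/\mathbb EF$. The policy's outcome multiplied by $\mathbb EF/F(R)$ is then an unbiased estimator in $[0,nm_0]$, and Hoeffding's inequality applies. ∎

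## 3 Plain Coordinate Ascent

All our algorithms search along a coordinate in the same way. Let $g$ be a monotone submodular function with $g(\emptyset)=0$ on a set $E$ with positive costs $w$. Order $E$ by repeatedly appending an element with the largest ratio of marginal value to cost. The prefixes of this order, including $\emptyset$, are the *greedy prefixes*. The next proposition is proved in Appendix A.

**Proposition 3.1.** For every $P\subseteq E$ there is a random greedy prefix $A$ with $\mathbb Ew(A)=w(P)$ and $\mathbb Eg(A)\ge q\,g(P)$, such that always $w(A)\le w(P)+\max_j w_j$.

In this section $R=Y$, costs need not be small, and buying $j$ through parent $i$ costs $w_{ij}$. We write $w_i(A)=\sum_{j\in A}w_{ij}$.

**Algorithm 1: Plain Ascent**

1. Guess $\tau\in(\varepsilon\,\mathsf{opt}/2,\ \varepsilon\,\mathsf{opt}]$. In an optimal solution, guess the set $T_0$ of elements with share above $\tau$, their parents, and the set $S_0$ of nodes whose elements have total share above $\tau$. Buy $S=S_0$ and $T=T_0$.
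2. Let $g(A)=\min\{f(A\mid T),\tau\}$. Let $c'_i=0$ for $i\in S$, and $c'_i=c_i$ otherwise.
3. Among all nodes $i$ and nonempty greedy prefixes $A$ of $N(i)$ for $(g,w_i)$, maximize $g(A)/(c'_i+w_i(A))$.
4. If $g(A)=0$ or the step is unaffordable, return $(S,T)$. Otherwise buy $i$ and $A$, and go to Line 2.

**Observation 3.2.** Trying all guesses in Algorithm 1 takes $n^{O(1/\varepsilon)}$ time.

*Proof.* Observation 2.2 leaves $O(\log n)$ candidates for $\tau$. The sets $S_0$ and $T_0$ have size at most $2/\varepsilon$, and each step enlarges $T$. ∎

Assume the guesses are correct, and let $B'$ be the budget left after Line 1. If $B'=0$ then $T_0$ is optimal, so assume $B'>0$.

**Lemma 3.3.** The ratio $\rho$ found in Line 3 is at least $q(\mathsf{opt}-f(T))/B'$.

*Proof.* Split the optimal elements outside $T_0$ into pieces. An element with its parent in $S_0$ is a piece by itself, and the elements of any other node form one piece. Each piece has total share at most $\tau$. The pieces cost at most $B'$ in total, including the costs $c'_i$. Since $g$ is monotone submodular, Proposition 3.1 gives $\rho B'\ge q\sum_Pg(P)$.

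Let $\mathcal L$ consist of the pieces with $f(P\mid T)\le\tau$. By submodularity and Observation 2.1,
$$\sum_{P\in\mathcal L}g(P)\ \ge\ f\Big(T_0\cup\bigcup\mathcal L\Big)-f(T)\ \ge\ v(T_0)+\sum_{P\in\mathcal L}v(P)-f(T).$$
Every other piece has $g(P)=\tau\ge v(P)$. Thus $\sum_Pg(P)\ge\mathsf{opt}-f(T)$. ∎

**Theorem 3.4.** Algorithm 1 returns a feasible solution of value at least $(\alpha-\varepsilon)\mathsf{opt}$.

*Proof.* If it stops with $g(A)=0$, the solution is optimal by Lemma 3.3. Otherwise, each accepted step of cost $d$ multiplies the gap $\mathsf{opt}-f(T)$ by at most $e^{-qd/B'}$. The same is true of subtracting the gain $g(A)\le\tau$ of the rejected step from the final gap. All these steps together cost more than $B'$, so $\mathsf{opt}-f(T)-\tau\le e^{-q}\mathsf{opt}$. ∎

## 4 A Benchmark with Short Steps

We now return to the stochastic problem and construct the solution against which our algorithm is compared. Scale the costs so that $B=1$. By trying $O(\log n)$ scalings of $f$, assume $1\le\mathsf{opt}\le2$. Let $1/\varepsilon$ be a sufficiently large integer. All constants hidden in $O(\varepsilon)$ are absolute. Set
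$$\gamma=\varepsilon^3,\qquad M=\frac3\gamma,\qquad \eta=\frac{\varepsilon}{2M},\qquad G=1+\frac1{\gamma\eta},\qquad \tau_0=\frac{\varepsilon^2}{2\cdot4^{G}}.$$
The algorithm will guess a threshold $\tau\in\{\tau_0\varepsilon^{2l}:1\le l\le1/\varepsilon\}$, which determines
$$K=2\varepsilon/\tau,\qquad \mu=\varepsilon/K,\qquad C=MG+K/\mu.$$
Let $\delta$ be the least value of $\varepsilon/C$ over these thresholds, and assume that the instance is $\delta$-small. Note that $\delta$ depends only on $\varepsilon$, that $\delta\le\gamma/2$, and that $\delta K\le\varepsilon$.

We first free some of the budget.

**Lemma 4.1.** There are a multiple $s$ of $\varepsilon$, a set $S^\circ\subseteq X$ and sets $T^\circ(R)\subseteq R\cap N(S^\circ)$ such that, with $t=1-6\varepsilon-s$,
$$c(S^\circ)\le s-2\varepsilon,\qquad w(T^\circ(R))\le t,\qquad \mathsf{opt}-O(\varepsilon)\le\mathbb Ef(T^\circ(R))\le\mathsf{opt}.$$

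*Proof.* Consider items with additive values, individual costs at most $\varepsilon$, and total cost at least $1/4$. Removing the items with the lowest ratio of value to cost, until a cost of at least $10\varepsilon$ is removed, loses at most a $44\varepsilon$ fraction of the value.

If the first stage of an optimal policy costs at least $1/4$, apply this to its nodes. Here each element is assigned to one chosen parent, and the value of a node is the expected total share of its selected elements. Otherwise, apply it to the selected elements in each realization where they cost at least $1/4$.

By Observation 2.1 the resulting policy loses $O(\varepsilon)$, and it always spends at most $1-10\varepsilon$. Let $s$ be $c(S^\circ)+2\varepsilon$ rounded up to a multiple of $\varepsilon$. ∎

Our benchmark has two parts, and the value of each element in the first part is capped at $\tau$. For $T,Z\subseteq Y$ define
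$$f_\tau(T,Z)=\min_{D\subseteq T}\ \big[f((T\setminus D)\cup Z)+\tau|D|\big].$$
As a function on two disjoint copies of $Y$, this is the convolution of a polymatroid function with a modular function. It is therefore monotone and submodular, and it can be evaluated by submodular minimization [16, Chapters 44–45]. Moreover,
$$f(Z)=f_\tau(\emptyset,Z)\le f_\tau(T,Z)\le f(T\cup Z),$$
and removing one element from $T$ lowers $f_\tau(T,Z)$ by at most $\tau$.

The next lemma makes the uncapped part small and independent of $R$.

**Lemma 4.2.** For one of the thresholds $\tau$, there are a vector $z^*\le p$ supported on $N(S^\circ)$ with $\sum_jz^*_j\le K$, and random sets $T,Z^*$ jointly distributed with $R$, such that:

- $Z^*$ is independent of $R$, and $\Pr[j\in Z^*]\le z^*_j$;
- $T\subseteq R\cap N(S^\circ)$ and $w(T)\le t$;
- $\mathbb Ef_\tau(T,Z^*)\ge\mathsf{opt}-O(\varepsilon)$.

*Proof.* The $1/\varepsilon$ intervals $(\tau,\tau/\varepsilon^2]$ are disjoint. Choose $\tau$ so that the shares of $T^\circ(R)$ lying in its interval have expected sum at most $2\varepsilon$.

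Let $Q(R)\subseteq T^\circ(R)$ consist of the elements with share above $\tau/\varepsilon^2$, and let $x_j=\Pr[j\in Q(R)]$. Then $\sum_jx_j\le2\varepsilon^2/\tau=\varepsilon K$. Put
$$z^*_j=\min\{p_j,x_j/\varepsilon\},\qquad U=\{j:x_j\ge\varepsilon p_j\}.$$
Take further independent copies $R',R_1,\dots,R_{1/\varepsilon}$ of $R$, and define
$$\hat R=(R\setminus U)\cup(R'\cap U),\qquad T=T^\circ(\hat R)\setminus(U\cup Q(\hat R)),$$
$$Z'=\bigcup_{a=1}^{1/\varepsilon}(Q(R_a)\setminus U),\qquad Z^*=(R'\cap U)\cup Z'.$$
The first two properties follow directly from these definitions and a union bound.

For the third, let $Q_0=Q(\hat R)\setminus U$. The set $Z^*\cup Q_0$ contains $T^\circ(\hat R)\setminus T$. Using the shares of $T^\circ(\hat R)$, Observation 2.1 gives
$$f_\tau(T,Z^*\cup Q_0)\ge v(T^\circ(\hat R)\setminus T)+\sum_{j\in T}\min\{v_j,\tau\}.$$
Only shares in $(\tau,\tau/\varepsilon^2]$ are reduced on the right. Since $\hat R$ is distributed as $R$, the right side has expectation at least $\mathsf{opt}-O(\varepsilon)$.

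It remains to remove $Q_0$, which costs at most $f(Q_0\mid Z')$ by submodularity. The set $Q_0$ and the $1/\varepsilon$ sets forming $Z'$ are independent and identically distributed. The expected marginal values of successive such sets are non-increasing. Hence
$$\mathbb Ef(Q_0\mid Z')\le\varepsilon\,\mathbb Ef(Z')\le\varepsilon\,\mathbb Ef_\tau(T,Z^*),$$
and so $(1+\varepsilon)\mathbb Ef_\tau(T,Z^*)\ge\mathsf{opt}-O(\varepsilon)$. ∎

We next cut the capped part into cheap pieces, paying for a parent once per piece. Let $\mathcal P$ be the polytope of nonnegative vectors $(y_i)_{i\in X}$ and $(z_{ij})_{i\in X,\,j\in N(i)}$ that satisfy the following constraints, where $z_j=\sum_iz_{ij}$:
$$\sum_ic_iy_i\le s,\quad y_i\le C,\quad z_{ij}\le p_jy_i,\quad \sum_jz_{ij}\le\mu y_i,\quad z_j\le p_j,\quad \sum_jz_j\le K.$$

**Lemma 4.3.** There are $(y^*,z^*)\in\mathcal P$ and random sets $T^*,Z^*$ jointly distributed with $R$ such that:

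1. $Z^*$ is independent of $R$, and $\Pr[j\in Z^*]\le z^*_j$.
2. $w(T^*)\le t$, and $T^*$ is partitioned into pieces of cost at most $\gamma$. Each piece is attached to a node $i$ and lies in $N(i)\cap R$.
3. Conditioned on any value of $R$, the expected number of pieces attached to $i$ is at most $y^*_i$.
4. $\mathbb Ef_\tau(T^*,Z^*)\ge\mathsf{opt}-O(\varepsilon)$.

*Proof.* Start from $T$, $Z^*$ and $z^*$ of Lemma 4.2, and assign each element of $N(S^\circ)$ to one parent in $S^\circ$. A node is *large* in a set if the elements of that set assigned to it cost more than $\gamma$. Let $\pi_i$ be the probability that $i$ is large in $T$, so that $\sum_i\pi_i\le1/\gamma$.

Call $i$ *frequent* if $\pi_i>\eta$. There are at most $G$ frequent nodes. Partition the other nodes of $S^\circ$ into at most $G$ groups, each with total $\pi_i$ at most $2\eta$. The *pattern* $\sigma(T')$ of a set $T'$ is the collection of groups containing a node that is large in $T'$. For each of the at most $2^G$ patterns $\sigma$, define
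$$V_\sigma(R,Z)=\max\{f_\tau(T',Z)-f(Z):\ T'\subseteq R\cap N(S^\circ),\ w(T')\le t,\ \sigma(T')\subseteq\sigma\}.$$
Let $m_\sigma(Z)=\mathbb E_RV_\sigma(R,Z)$. The maximized expression is at most $f(T')$, and $(S^\circ,T')$ is feasible. Hence $m_\sigma(Z)\le2$.

We claim that $V_\sigma$ is concentrated. Fix $\sigma$ and $Z$, and let $T'$ attain the maximum for $R$. The allowed sets are closed under taking subsets, so
$$0\le V_\sigma(R,Z)-V_\sigma(R\setminus\{j\},Z)\le f_\tau(T',Z)-f_\tau(T'\setminus\{j\},Z)\le\tau.$$
By submodularity, these differences sum over $j$ to at most $V_\sigma(R,Z)$. The Efron–Stein inequality [3] states that $\operatorname{Var}V\le\sum_j\mathbb E(V-V_j)^2$ whenever $V$ is a function of independent variables and $V_j$ is a function of all but the $j$-th. It gives $\operatorname{Var}_RV_\sigma(R,Z)\le2\tau$. Since $Z^*$ is independent of $R$,
$$\mathbb E\max_\sigma|V_\sigma(R,Z^*)-m_\sigma(Z^*)|\le2^G\sqrt{2\tau}\le\varepsilon.$$

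Now use fresh randomness to draw $\sigma^*$ from the conditional law of $\sigma(T)$ given $Z^*$. The pair $(Z^*,\sigma^*)$ is independent of $R$ and has the law of $(Z^*,\sigma(T))$. Therefore
$$\mathbb EV_{\sigma^*}(R,Z^*)=\mathbb E\,m_{\sigma^*}(Z^*)=\mathbb E\,m_{\sigma(T)}(Z^*)\ge\mathbb EV_{\sigma(T)}(R,Z^*)-\varepsilon.$$
Let $T^*$ attain $V_{\sigma^*}(R,Z^*)$. The set $T$ is allowed in $V_{\sigma(T)}(R,Z^*)$, so Property 4 follows.

The elements of a node that is not large in $T^*$ form at most one piece. Since $\delta\le\gamma/2$, those of a large node can be split into at most $M$ pieces of cost at most $\gamma$. Given $R$, a non-frequent node can be large only if its group is in $\sigma^*$, and this has probability at most $2\eta$. Its expected number of pieces is thus at most $1+2\eta M=1+\varepsilon$.

Finally, put $z^*_{ij}=z^*_j$ if $j$ is assigned to $i$, and $z^*_{ij}=0$ otherwise. Put $y^*_i=0$ outside $S^\circ$. For $i\in S^\circ$ put
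$$y^*_i=\frac1\mu\sum_jz^*_{ij}+\begin{cases}M&\text{if $i$ is frequent,}\\1+\varepsilon&\text{otherwise.}\end{cases}$$
Then $\sum_ic_iy^*_i\le(1+\varepsilon)c(S^\circ)+\delta C\le s$. The other constraints of $\mathcal P$ follow from $1\le y^*_i\le C$ on $S^\circ$, the first term of $y_i^*$, and Lemma 4.2. ∎

## 5 Optimal Approximation Ratio

We now run a fractional coordinate ascent against this benchmark and round the result. The rounding uses the following proposition, proved in Appendix B.

**Proposition 5.1.** Let $\Pi$ contain each item of a finite set independently, and let $\Psi$ be a nonnegative monotone submodular function on that set. Suppose the items have sizes in $[0,\beta]$ with $\beta\le\varepsilon/2$, and that $\mathbb E\,\mathrm{size}(\Pi)\le m\le1$. Then
$$\mathbb E\big[\Psi(\Pi)\cdot\mathbf 1[\mathrm{size}(\Pi)>m+\varepsilon]\big]\le\frac{4\beta}{\varepsilon^2}\,\mathbb E\Psi(\Pi).$$

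The ascent has $H=\lceil n^3C^2/\varepsilon^3\rceil$ rounds. A *scenario* is a pair $\omega=(R,\xi)$, where $\xi$ is an independent string of random bits. Round $h$ produces a point $(y^h,z^h)\in\mathcal P$, which does not depend on $\omega$. It also produces a rule that computes from $\omega$ a step $A^h_i(\omega)\subseteq N(i)\cap R$ for each node $i$.

The first $h$ rounds define a random *virtual solution* $(T^h,Z^h)$. For each $k\le h$, draw independent Poisson variables, one of mean $y^k_i/H$ for each node $i$ and one of mean $qz^k_j/H$ for each element $j$. A positive variable of the first kind puts $A^k_i(\omega)$ into $T^h$. A positive variable of the second kind puts $j$ into $Z^h$. Let $\mathrm{val}_h=\mathbb Ef_\tau(T^h,Z^h)$. The marginal values in round $h$ are
$$g_\omega(A)=\mathbb E\big[f_\tau(T^{h-1}\cup A,Z^{h-1})-f_\tau(T^{h-1},Z^{h-1})\ \big|\ \omega\big],$$
$$u_j=\mathbb E\big[f_\tau(T^{h-1},Z^{h-1}\cup\{j\})-f_\tau(T^{h-1},Z^{h-1})\big].$$

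To control second-stage spending, each scenario has an overdraft $b_h$ and a price $\lambda_h$. With $\Lambda=2n/\varepsilon^2$, $\kappa_h=(1-q/H)^{H-h}$ and $b^+=\max\{b,0\}$, these are
$$b_h(\omega)=\frac1H\sum_{k\le h}\Big(\sum_iy^k_i\,w(A^k_i(\omega))-t\Big),\qquad \lambda_h(\omega)=\frac{2\Lambda\, b^+_{h-1}(\omega)}{\kappa_h}.$$

**Algorithm 2: Priced Ascent.** For $h=1,\dots,H$:

1. Define the rule of round $h$ as follows. Given $\omega$, use a fresh part of $\xi$ to sample virtual solutions for this scenario, and let $\hat g_\omega$ be the resulting empirical version of $g_\omega$. Let $A^h_i(\omega)$ maximize $\hat g_\omega(A)-\lambda_h(\omega)w(A)$ over the greedy prefixes of $N(i)\cap R$ for $\hat g_\omega$ that cost at most $2\gamma$.
2. Using fresh scenarios, estimate every $u_j$ and every $a_i=\mathbb E[g_\omega(A^h_i)-\lambda_hw(A^h_i)]$.
3. Let $(y^h,z^h)$ maximize the estimate of $\sum_iy_ia_i+q\sum_jz_ju_j$ over $\mathcal P$.

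**Observation 5.2.** For fixed $\varepsilon$, Algorithm 2 and its rules can be run in polynomial time with the following accuracy. In each round, $\Delta(\omega)=\max_A|g_\omega(A)-\hat g_\omega(A)|$ has expectation at most $\varepsilon/(nC)$. With probability at least $1-\varepsilon$, every $(y^h,z^h)$ is within $\varepsilon$ of optimal for the exact coefficients.

*Proof.* For a given $\omega$, the rules are evaluated once each, in order. Sampling a virtual solution requires only the stored steps of this same scenario, so there is no recursion.

The samples defining $\hat g_\omega(A)$ lie in $[0,n\tau]$. Hoeffding's inequality and a union bound over at most $2^n$ sets give the bound on $\Delta$ with polynomially many samples. The samples for $a_i$ are polynomially bounded because $|b_h|\le nC$. The samples for $u_j$ lie in $[0,f(\{j\})]$, and $z_jf(\{j\})\le p_jf(\{j\})\le2$ on $\mathcal P$. Hence polynomially many samples also suffice in Line 2. ∎

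From now on, fix an outcome of Algorithm 2 in which Line 3 had this accuracy in every round. Assume that $s$ and $\tau$ are the values from Section 4. The next lemma is where the two losses of $q$ fall on different terms.

**Lemma 5.3.** In every round $h$,
$$\sum_iy^h_ia_i+q\sum_jz^h_ju_j\ \ge\ q(\mathsf{opt}-\mathrm{val}_{h-1})-t\,\mathbb E\lambda_h-O(\varepsilon).$$

*Proof.* It suffices to prove this for the point $(y^*,z^*)$ of Lemma 4.3. Generate $(T^*,Z^*)$ from $R$, independently of $\xi$ and of the Poisson variables.

The function $\hat g_\omega$ is monotone submodular. For any piece $P$ attached to $i$, Proposition 3.1 and the availability of the empty prefix give
$$g_\omega(A^h_i)-\lambda_hw(A^h_i)+2\Delta\ \ge\ \max\{0,\ q\,g_\omega(P)-\lambda_hw(P)\}.$$
The left side depends only on $\omega$ and is always nonnegative. Given $\omega$, node $i$ has at most $y^*_i$ pieces in expectation. Summing over the pieces and using subadditivity of $g_\omega$, we obtain
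$$\sum_iy^*_ia_i\ge q\,\mathbb Eg_\omega(T^*)-t\,\mathbb E\lambda_h-2\varepsilon.$$

Given $\omega$, the set $T^*$ is independent of the virtual solution. Thus
$$\mathbb Eg_\omega(T^*)=\mathbb Ef_\tau(T^{h-1}\cup T^*,Z^{h-1})-\mathrm{val}_{h-1}.$$
The set $Z^*$ is independent of the virtual solution unconditionally, so
$$\sum_jz^*_ju_j\ge\mathbb Ef_\tau(T^{h-1},Z^{h-1}\cup Z^*)-\mathrm{val}_{h-1}.$$
By submodularity and monotonicity, the last two right sides sum to at least $\mathbb Ef_\tau(T^*,Z^*)-\mathrm{val}_{h-1}$. Property 4 of Lemma 4.3 completes the proof. ∎

**Lemma 5.4.** $\mathrm{val}_H-\Lambda\,\mathbb E(b_H^+)^2\ge\alpha\cdot\mathsf{opt}-O(\varepsilon)$.

*Proof.* Let $\Phi_h=\kappa_h\mathrm{val}_h-\Lambda\,\mathbb E(b_h^+)^2$, so that $\Phi_0=0$.

The Poisson variables of round $h$ have total mean $\rho\le2nC/H$. A variable of mean $r$ equals $1$ while all the others vanish with probability $re^{-\rho}\ge r(1-\rho)$. Counting only these outcomes gives
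$$\mathrm{val}_h-\mathrm{val}_{h-1}\ge\frac1H\Big(\sum_iy^h_i\,\mathbb Eg_\omega(A^h_i)+q\sum_jz^h_ju_j\Big)-O(\varepsilon/H),$$
where we used that the expression in parentheses is $O(n^2C)$.

Next, $((b+d)^+)^2\le(b^+)^2+2b^+d+d^2$ for all reals $b,d$, and $|b_h-b_{h-1}|\le nC/H$. Hence the penalty term grows by at most
$$\frac{\kappa_h}H\,\mathbb E\Big[\lambda_h\Big(\sum_iy^h_iw(A^h_i)-t\Big)\Big]+O(\varepsilon/H).$$
Since $\kappa_{h-1}=\kappa_h(1-q/H)$, these bounds and Lemma 5.3 yield
$$\begin{aligned}\Phi_h-\Phi_{h-1}&\ge\frac{\kappa_h}H\Big(\sum_iy^h_ia_i+q\sum_jz^h_ju_j+t\,\mathbb E\lambda_h+q\,\mathrm{val}_{h-1}\Big)-O(\varepsilon/H)\\&\ge\frac{q\kappa_h}H\,\mathsf{opt}-O(\varepsilon/H).\end{aligned}$$
The lemma follows because $\sum_hq\kappa_h/H=1-(1-q/H)^H\ge\alpha$. ∎

In the virtual solution, $Z^H$ is independent of the scenario, but a policy has only one realization to buy from. We resolve this by exchanging a few coordinates of $R$ with those of a simulated realization. The exchange is cheap because the first argument of $f_\tau$ is capped.

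**Algorithm 3: Rounding**

1. For each pair $(h,i)$, independently make a Poisson number of *calls* to $i$, with mean $y^h_i/H$. Each call has an *offer* $O\subseteq N(i)$, containing each $j$ independently with probability $z^h_{ij}/(p_jy^h_i)$. Let $S$ be the set of called nodes, and let $J$ be the union of the offers.
2. If $c(S)>s+\varepsilon$, buy nothing and stop. Otherwise buy $S$, observe $R\cap N(S)$, and simulate $R$ outside $N(S)$.
3. Draw an independent copy $R''$ of $R$ and fresh bits $\xi$. Set
$$R^{(1)}=(R\cap J)\cup(R''\setminus J),\qquad R^{(2)}=(R\setminus J)\cup(R''\cap J),\qquad\omega=(R^{(2)},\xi).$$
4. A call is *empty* if $O\cap R^{(1)}=\emptyset$, and it *delivers* $j$ if $O\cap R^{(1)}=\{j\}$. Let $\tilde T$ be the union of the steps $A^h_i(\omega)$ over the empty calls, and let $\tilde Z$ be the set of delivered elements.
5. Let $T=(\tilde T\cap R)\cup\tilde Z$ if $b_H(\omega)\le\varepsilon$, and $T=\tilde Z$ otherwise. Buy $T$ if it is affordable.

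This is a feasible policy, since $T\subseteq R\cap N(S)$. For the analysis, define the variables of Lines 3 and 4 even when Line 2 stops.

Given the calls, $R^{(1)}$ and $R^{(2)}$ are two independent copies of $R$. Therefore the calls, $R^{(1)}$ and $\omega$ are mutually independent. Let $W=f_\tau(\tilde T,\tilde Z)$ and $\bar z_j=\frac1H\sum_hz^h_j$.

**Lemma 5.5.** There are random sets $T^+\supseteq\tilde T$ and $Z^+\supseteq\tilde Z$ such that $Z^+$ is independent of $T^+$ and contains each $j$ independently with probability at most $\bar z_j$. Moreover, $W^+=f_\tau(T^+,Z^+)$ satisfies
$$\mathbb EW^+\ge\mathrm{val}_H\qquad\text{and}\qquad\mathbb EW\ge(1-O(\varepsilon))\,\mathbb EW^+.$$

*Proof.* Condition on $R^{(1)}$ and $\omega$. By Poisson splitting, the number of empty calls for each $(h,i)$ and the number of calls delivering each $j$ are independent Poisson variables. Their means are at most $y^h_i/H$ and $\mathbf 1[j\in R^{(1)}]\,\bar z_j/p_j$, respectively. Add independent Poisson numbers of dummy calls to raise the means to exactly these values. Define $T^+$ and $Z^+$ as in Line 4, counting the dummies.

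The law of the raised counts of empty calls does not depend on $R^{(1)}$ or $\omega$. The law of the raised count for $j$ depends only on whether $j\in R^{(1)}$. Hence $T^+$ is distributed as $T^H$, and $Z^+$ is independent of it and contains each $j$ independently with probability
$$\beta_j=p_j(1-e^{-\bar z_j/p_j})\in[q\bar z_j,\ \bar z_j].$$
The lower bound uses $\bar z_j\le p_j$. Since $\Pr[j\in Z^H]\le q\bar z_j$, we get $\mathbb EW^+\ge\mathrm{val}_H$.

By submodularity,
$$W^+-W\le\big[f_\tau(T^+,\emptyset)-f_\tau(\tilde T,\emptyset)\big]+\sum_{j\in Z^+\setminus\tilde Z}f(\{j\}).$$

For the first term, condition on $\omega$ and on the raised counts of empty calls, and list the calls of each $(h,i)$ in random order. This conditioning does not change the law of $R^{(1)}$. Each listed call is therefore genuine with probability
$$\Pr[O\cap R^{(1)}=\emptyset]\ge1-\sum_jz^h_{ij}/y^h_i\ge1-\mu.$$
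Observation 2.1, applied to $f_\tau(\cdot,\emptyset)$ as a function of the set of calls, bounds the expectation of the first term by $\mu\,\mathbb EW^+$.

For the second term, the expected number of dummies for $j$ equals the expected number of calls for which $O\cap R^{(1)}$ contains both $j$ and another element. This is at most $\mu\bar z_j\le\mu\beta_j/q$.

Now keep each element of $Z^+$ independently with probability $1/(2K)$. Since $\sum_j\beta_j\le K$, the result is exactly $\{j\}$ with probability at least $\beta_j/(4K)$. Thus $\sum_j\beta_jf(\{j\})\le4K\,\mathbb Ef(Z^+)$. The second term therefore has expectation at most $(4K\mu/q)\,\mathbb EW^+=O(\varepsilon)\,\mathbb EW^+$. ∎

**Lemma 5.6.** Algorithm 3 has expected value at least $\alpha\cdot\mathsf{opt}-O(\varepsilon)$.

*Proof.* Consider the events
$$\mathcal E_1:\ c(S)>s+\varepsilon,\qquad \mathcal E_2:\ b_H\le\varepsilon\text{ and }w(\tilde T)>t+2\varepsilon,\qquad \mathcal E_3:\ w(Z^+)>2\varepsilon.$$
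If none occurs, then $c(S)+w(T)\le s+t+5\varepsilon<1$, so $T$ is bought. Removing an element from $\tilde T$ lowers $W$ by at most $\tau\le1$, and $\tilde T\setminus R\subseteq R''\cap J$. Hence the value obtained is always at least
$$W-W\mathbf 1[\mathcal E_1]-W\mathbf 1[\mathcal E_2]-W^+\mathbf 1[\mathcal E_3]-n\mathbf 1[b_H>\varepsilon]-\tau|R''\cap J|.\tag{1}$$

Condition on $R^{(1)}$ and $\omega$, and let $\Pi$ be the set of triples $(h,i,O)$ that occur among the calls. Triples belong to $\Pi$ independently, and $W$ is a monotone submodular function of $\Pi$. We apply Proposition 5.1 twice.

- With sizes $c_i\le\delta$, the expected size of $\Pi$ is at most $s$. This handles $\mathcal E_1$.
- With sizes $w(A^h_i(\omega))\le2\varepsilon^3$, the expected size is at most $t+b_H(\omega)$. This handles $\mathcal E_2$, which can occur only when $b_H(\omega)\le\varepsilon$.

For $\mathcal E_3$, condition only on $T^+$. Apply the proposition to $Z^+$ and $f_\tau(T^+,\cdot)$, with sizes $w_j\le\delta$ and expected size at most $\delta K\le\varepsilon$. Together, the three corresponding terms of (1) have expectation $O(\varepsilon)\,\mathbb EW^+$.

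For the last two terms, $n\mathbf 1[b_H>\varepsilon]\le\frac12\Lambda(b_H^+)^2$ and $\tau\,\mathbb E|R''\cap J|\le\tau\sum_j\bar z_j\le\tau K=2\varepsilon$. By Lemma 5.5, the expectation of (1) is at least
$$(1-O(\varepsilon))\,\mathrm{val}_H-\tfrac12\Lambda\,\mathbb E(b_H^+)^2-2\varepsilon\ \ge\ (1-O(\varepsilon))\big(\mathrm{val}_H-\Lambda\,\mathbb E(b_H^+)^2\big)-2\varepsilon,$$
because the factor $1-O(\varepsilon)$ is at least $1/2$. Lemma 5.4 completes the proof. ∎

We can now state the main result.

**Theorem 5.7.** For every $\varepsilon>0$ there is a $\delta>0$ such that adaptive seeding on $\delta$-small instances has a randomized polynomial time policy that always respects the budget and has expected value at least $(1-e^{-(1-1/e)}-\varepsilon)\,\mathsf{opt}$. Conversely, for all $\varepsilon,\delta>0$, achieving the ratio $1-e^{-(1-1/e)}+\varepsilon$ on $\delta$-small instances is NP-hard.

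*Proof.* Run Algorithm 2 for each of the $O(\varepsilon^{-2}\log n)$ choices of $s$, $\tau$ and the scale of $f$, using the sample sizes prescribed for a correct choice. Through Algorithm 3, each run defines a feasible polynomial time policy. Estimate their values by Observation 2.2 and execute the best one. Observation 5.2 and Lemma 5.6 give the ratio $\alpha-O(\varepsilon)$, and we rescale $\varepsilon$.

The hardness bound is that of [15]. Appendix C verifies it for $\delta$-small instances. ∎

**Corollary 5.8.** For every $\varepsilon>0$, adaptive seeding with unit costs and an arbitrary budget has a randomized polynomial time $(1-e^{-(1-1/e)}-\varepsilon)$-approximation.

*Proof.* If $B\ge1/\delta$, use Theorem 5.7. Otherwise there are $n^{O(1/\delta)}$ choices for the first stage, and the second stage can be solved exactly by enumeration. Observation 2.2 then finds a nearly optimal first stage. ∎

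## 6 Conclusion

When costs are small relative to the budget, the optimal approximation ratio for adaptive seeding is $1-e^{-(1-1/e)}$, the same as when every neighbor is certain to appear. We have not settled the stochastic problem in which a single cost may be a large fraction of the budget. For unit costs we have shown that $(1-1/e)^2$ is not optimal, but we have not determined the optimal ratio.

## References

1. A. Asadpour, H. Nazerzadeh, A. Saberi. Stochastic submodular maximization. WINE 2008.
2. A. Badanidiyuru, C. Papadimitriou, A. Rubinstein, L. Seeman, Y. Singer. Locally adaptive optimization: Adaptive seeding for monotone submodular functions. SODA 2016.
3. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
4. G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
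5. F. Cellinese, G. D'Angelo, G. Monaco, Y. Velaj. Generalized budgeted submodular set function maximization. MFCS 2018.
6. C. Chekuri, J. Vondrák, R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM J. Comput.*, 2014.
7. U. Feige. A threshold of ln n for approximating set cover. *J. ACM*, 1998.
8. M. Feldman. Guess free maximization of submodular and linear sums. WADS 2019.
9. M. Feldman, A. Karbasi. Continuous submodular maximization: Beyond DR-submodularity. arXiv, 2020.
10. T. Horel, Y. Singer. Scalable methods for adaptively seeding a social network. WWW 2015.
11. M. Kapralov, I. Post, J. Vondrák. Online submodular welfare maximization: Greedy is optimal. SODA 2013.
12. R. Karp, M. Luby. Monte-Carlo algorithms for enumeration and reliability problems. FOCS 1983.
13. D. Kempe, J. Kleinberg, É. Tardos. Maximizing the spread of influence through a social network. KDD 2003.
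14. M. Neely. *Stochastic Network Optimization with Application to Communication and Queueing Systems*. Morgan & Claypool, 2010.
15. A. Rubinstein, L. Seeman, Y. Singer. Approximability of adaptive seeding under knapsack constraints. EC 2015.
16. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
17. L. Seeman, Y. Singer. Adaptive seeding in social networks. FOCS 2013.
18. M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. *Oper. Res. Lett.*, 2004.
19. J. Vondrák. A note on concentration of submodular functions. arXiv, 2010.
20. L. Wolsey. Maximising real-valued submodular functions: Primal and dual heuristics for location problems. *Math. Oper. Res.*, 1982.

## A Proof of Proposition 3.1

The claim is trivial for $P=\emptyset$. Otherwise, let $A_0,A_1,\dots$ be the greedy prefixes, and let $\varphi$ be the piecewise linear function through the points $(w(A_l),g(A_l))$. On the segment that starts at $A_l$, the greedy rule and submodularity give
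$$\varphi'(x)\ge\frac{g(P\mid A_l)}{w(P)}\ge\frac{g(P)-\varphi(x)}{w(P)}.$$
Hence $\varphi(w(P))\ge(1-1/e)g(P)$. Let $A$ be one of the two endpoints of a segment containing $w(P)$, with probabilities chosen so that $\mathbb Ew(A)=w(P)$. Then $\mathbb Eg(A)=\varphi(w(P))$, and the two endpoints differ by one element. ∎

## B Proof of Proposition 5.1

Let $\mathcal G$ be the event $\mathrm{size}(\Pi)\le m+\varepsilon$. The size has variance at most $\beta m\le\beta$. Conditioning on one item being present raises its mean by at most $\varepsilon/2$ and does not raise its variance. By Chebyshev's inequality, $\mathcal G$ has probability at least $1-4\beta/\varepsilon^2$, both unconditionally and conditioned on any one item being present.

Order the items and write
$$\Psi(\Pi)=\Psi(\emptyset)+\sum_a\mathbf 1[a\in\Pi]\cdot\Psi\big(\{a\}\mid\{a'\in\Pi:a'<a\}\big).$$
Given $a\in\Pi$, both the marginal value of $a$ in this sum and $\mathbf 1[\mathcal G]$ are non-increasing functions of the other memberships. Harris's inequality [3] states that two non-increasing functions of independent variables have nonnegative covariance. Applying it to each term gives $\mathbb E[\Psi(\Pi)\mathbf 1[\mathcal G]]\ge(1-4\beta/\varepsilon^2)\,\mathbb E\Psi(\Pi)$. ∎

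## C Hardness for Small Costs

We use Feige's theorem [7] in the form stated in [11, Section 2]. For fixed $c_0,\zeta>0$, given a set family $\mathcal S$ and an integer $k$, it is NP-hard to distinguish the following cases.

- **Yes:** some $k$ sets cover the universe.
- **No:** for every $\ell\le c_0k$, any $\ell$ sets cover at most a $1-(1-1/k)^\ell+\zeta$ fraction of it.

Instances with bounded $k$ can be decided by enumeration, so we may assume that $k$ exceeds any given constant. Taking $c_0$ large and adjusting $\zeta$, we may then use the bound $1-e^{-\ell/k}+\zeta$ for all $\ell$ in the No case.

Let $X=\mathcal S$, $Y=\mathcal S\times\mathcal S$ and $N(A)=\{A\}\times\mathcal S$. Every element appears with probability $1$ and costs $1$. Every node costs $c=\lceil(e-2)k\rceil$, and $B=k(c+k)$. This instance is $(1/k)$-small.

For $T\subseteq Y$, let $r_A$ be the fraction of the universe covered by $\{A':(A,A')\in T\}$. With $x$ uniform in the universe, define
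$$f(T)=\mathbb E_x\Big[1-\prod_{A\ni x}(1-r_A)\Big].$$
This function is computable in polynomial time. For independent uniform points $x$ and $(x_A)_{A\in\mathcal S}$, it equals the probability that some $(A,A')\in T$ has $x\in A$ and $x_A\in A'$. It is thus a coverage function, and hence monotone submodular.

In the Yes case, a cover $\mathcal C$ of size $k$ gives the feasible solution $(\mathcal C,\mathcal C\times\mathcal C)$ of value $1$.

In the No case, consider a feasible pair $(S,T)$, and note that $|S|\le B/c\le3k$. The tangent inequality $1-e^{-a}\le(e-2+a)/e$ gives
$$\sum_{A\in S}r_A\le\sum_{A\in S}\Big(\frac{c+|T\cap N(A)|}{ek}+\zeta\Big)\le\frac B{ek}+3\zeta k\le(q+3\zeta)k+1.$$
The value $f(T)$ is the expected fraction covered by a family that contains each $A$ independently with probability $r_A$. The No bound and Jensen's inequality therefore give
$$f(T)\le1-e^{-(q+3\zeta+1/k)}+\zeta\le\alpha+4\zeta+1/k.$$
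Choosing $\zeta$ small and $k$ large proves the hardness part of Theorem 5.7. ∎
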